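\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Single-valued solutions of spherical\\
Kadomtsev--Petviashvili equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Painlev\'e test allows the spherical Kadomtsev--Petviashvili
equation of Xue to have poles that do not occur in its
Korteweg--de~Vries reduction. Karasu-Kalkanli and Sakovich asked for
a closed form solution with such poles. We prove that there is none
among the solutions whose only movable singularities are poles, and
none among the solutions that are local in $y,t$ and meromorphic of
finite order in $x$ with a moderate density of poles. This follows
from a complete list of single-valued solutions of the equation with
$\nu+1$ transverse dimensions, for every complex $\nu\neq0$. The
poles in question occur exactly when $\nu=-1,\frac53,2,3,7$. The
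values $\nu=\frac53$ and $\nu=2$ lead to the first and fourth
Painlev\'e transcendents.
\end{abstract}

\section{Introduction}

Dust acoustic waves in a spherical geometry with a weak transverse
perturbation obey, as Xue \cite{X} found, a spherical
Kadomtsev--Petviashvili (SKP) equation. In suitable units it is the
case $\nu=1$ of
\begin{equation}\label{skp}
u_{xxxx}-6(u^2)_{xx}+u_{xt}+\frac{1}{t^2}u_{yy}
+\frac{\nu+1}{2t}u_x+\frac{\nu}{yt^2}u_y=0 .
\end{equation}
The value $\nu=0$ gives the integrable cylindrical KP equation. Below,
$\nu$ is any nonzero complex number.

For $\nu=1$, Karasu-Kalkanli and Sakovich \cite{KS} showed that
\eqref{skp} fails the Painlev\'e test, but admits Laurent expansions
at the surfaces
\begin{equation}\label{f}
x-\tfrac14y^2t+yf(t)+g(t)=0 .
\end{equation}
Their truncated expansion gave only Xue's reduction to the
Korteweg--de~Vries (KdV) equation, in which $f=0$. They expected
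further single-valued solutions to exist, and asked for one in closed
form with $f\neq0$. Later papers constructed similarity reductions
and soliton solutions \cite{LL,LZ}. We know of no published answer
to that question and of no classification of the single-valued
solutions.

The substitution known from the cylindrical case \cite{J,KK},
\begin{equation}\label{z}
u=U(z,r,t),\qquad z=x-\tfrac14y^2t,\qquad r=yt,
\end{equation}
turns \eqref{skp} into
\begin{equation}\label{kp}
U_{zzzz}-6(U^2)_{zz}+U_{zt}+\Delta U=0,\qquad
\Delta=\partial_r^2+\frac{\nu}{r}\partial_r .
\end{equation}
The condition $f\neq0$ now says that a pole depends on $r$. We
consider solutions meromorphic on $\mathbb C\times\Omega$, where
$\Omega$ is an arbitrarily small bidisc in the variables $(r,t)$ with
$rt\neq0$, and impose one of two conditions.
\begin{itemize}
\item[(G)] $U$ continues meromorphically to all complex values of
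$\log r$.
\item[(L)] $\nu\neq-1$, and $U$ is a ratio of two holomorphic
functions of finite order, that is, bounded by $\exp((2+|z|)^c)$ for
some $c$. Moreover, for almost every $(r,t)$ there are $\sigma<1$ and
$N$ such that each disc $|z-z_0|<|z_0|^{-\sigma}$ with $|z_0|\ge1$
contains at most $N$ poles.
\end{itemize}
Condition (G) says that the movable singularities are poles. It
restricts neither the growth of $u$ nor its behavior at the fixed
singularity $y=0$. Condition (L) requires no continuation in $y$ or
$t$ and covers the usual closed forms. It holds for ratios of
polynomials in $x$, of sums $\sum P_i(x)e^{k_ix}$ with polynomial
$P_i$, and of theta functions with arguments linear in $x$, since
these have boundedly many zeros in a unit disc. All their parameters
may be arbitrary holomorphic functions of $y$ and $t$.

In this paper, we list all solutions that satisfy (G) or (L). Poles
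depending on $r$ turn out to exist precisely for
$\nu=-1,\frac53,2,3,7$, and thus not for the equation of Xue. In
Section~\ref{s2}, we find that the poles are straight lines in a
suitable coordinate and cannot collide. Section~\ref{s3} gives a
growth estimate that converts relations valid at the poles into
identities. In Section~\ref{s4}, we prove that the lines form a
pencil, and in Section~\ref{s5} we obtain the list. The results are
discussed in Section~\ref{s6}.

Combining Laurent expansions with Nevanlinna-type estimates is an idea
used by Eremenko \cite{E} for ordinary differential equations. The
identities between poles in Section~\ref{s4} are of the kind found in
\cite{AMM,K}. The special role of quadratic polynomials in $x$ was
observed for the KP equation in \cite{JPS}.

\section{Singularity analysis}\label{s2}

Let us determine the possible poles and show that they never meet. By
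a \emph{pole} we mean a holomorphic function $q(r,t)$ whose graph
$z=q$ lies in the polar set of $U$. Each component of that set is
either independent of $z$ or generically such a graph. We say that
$U$ has \emph{several poles} if two distinct poles exist over a common
open set. We replace $\Omega$ by a smaller bidisc whenever convenient.

Following \cite{WTC}, we put $\phi=z-q$. The dominant balance forces
a double pole, so $U=\sum_{n\ge0}u_n(r,t)\phi^{n-2}$. With
$T=\partial_t-2q_r\partial_r$, equation \eqref{kp} gives
\begin{multline}\label{rr}
(n-4)(n-5)\Bigl((n-2)(n-3)u_n-6\sum_{i=0}^nu_iu_{n-i}
+(q_r^2-q_t)u_{n-2}\Bigr)\\
+(n-5)(T-\Delta q)u_{n-3}+\Delta u_{n-4}=0 .
\end{multline}
Hence
\begin{equation}\label{u23}
u_0=1,\qquad u_1=0,\qquad u_2=\tfrac1{12}(q_r^2-q_t),\qquad
u_3=\tfrac1{12}\Delta q .
\end{equation}
The relations with $n=4,5$ hold identically. The one with $n=6$ is
$Tu_3+\Delta u_2=24u_3^2$, which reduces to
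$\nu q_r\bigl(2rq_{rr}+(\nu-1)q_r\bigr)=0$. Therefore
\begin{equation}\label{q}
q=a(t)h(r)+b(t),\qquad \kappa=\frac{3-\nu}{2},\qquad
h=\begin{cases}r^\kappa,&\kappa\neq0,\\ \log r,&\kappa=0.\end{cases}
\end{equation}
For $\nu=1$ this is the result \eqref{f} of \cite{KS}, with $f=-ta$.
At fixed $t$, each pole is a straight line in the $(h,z)$-plane. Note
that $\Delta h=\kappa(2-\kappa)r^{\kappa-2}$ if $\kappa\neq0$, and
$\Delta h=2r^{-2}$ if $\kappa=0$.

\medskip\noindent(S1) \emph{A rational solution $V(s)$ of
$V''''=6(V^2)''$ has at most one pole.}\medskip

Indeed, $V''-6V^2$ is linear in $s$, so $V$ is bounded at infinity.
Its principal parts are $(s-s_j)^{-2}$. If there are $n\ge1$ of them,
then $V=c+ns^{-2}+O(s^{-3})$. The terms in $s^{-2}$ give $c=0$, and
those in $s^{-4}$ then give $n^2=n$.

\medskip\noindent(S2) \emph{Two distinct poles, both holomorphic near
a point, take different values at that point.}\medskip

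Suppose that a pole $q$ meets another one. They agree on a curve, and
near a generic point of this curve we use coordinates
$(\epsilon,\omega)$ in which it is $\epsilon=0$. By the Weierstrass
and Puiseux theorems, near $z=q$ we have
\[
U=\sum_{j=1}^n(z-q_j)^{-2}+H,\qquad q_1=q .
\]
Here the $q_j$ are convergent Puiseux series in $\epsilon$, and
$\epsilon^mH$ is holomorphic for some $m$. Let $\gamma$ be the
greatest order in $\epsilon$ of $q_j-q$, $j>1$. One of these
differences is holomorphic, so $\gamma\ge1$. Put
$z=q+\epsilon^\gamma s$ and expand in $\epsilon$:
\[
\epsilon^{2\gamma}U=\epsilon^{-\mu}\bigl(V(s,\omega)+o(1)\bigr),
\qquad V\neq0,\qquad \mu\ge0 .
\]
The function $H$ contributes only polynomials in $s$. The sum
contributes nothing of negative order, and at order zero it
contributes a rational function with at least two distinct poles.
Each of $\partial_z,\partial_r,\partial_t$ lowers the order in
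$\epsilon$ by at most $\gamma$. Thus $U_{zt}+\Delta U$ has order at
least $-4\gamma-\mu$ and does not enter the leading balance of
\eqref{kp}.

If $\mu=0$, this balance is $V''''=6(V^2)''$, contrary to (S1). If
$\mu>0$, then $V$ is a polynomial with $(V^2)''=0$, hence is nonzero
and independent of $s$. The constant Laurent coefficient of
$\epsilon^{2\gamma}U$ at $s=0$ is then unbounded. But it equals
$\epsilon^{2\gamma}u_2$, and $u_2$ is holomorphic by \eqref{u23}.
This proves (S2).

\section{Growth estimate}\label{s3}

Let us show that the poles control the growth of a solution. Shrink
$\Omega$ so that no polar component is independent of $z$. The second
Cousin problem is solvable on $\mathbb C\times\Omega$, and all
principal parts are $\phi^{-2}$. Hence $U=F_{zz}$ with $F=-\log\tau$,
where $\tau$ is holomorphic and vanishes to first order on the polar
set. Two integrations of \eqref{kp} give
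\begin{equation}\label{int}
6U^2=F_{zzzz}+F_{zt}+\Delta F+g_1z+g_0
\end{equation}
with $g_0,g_1$ holomorphic on $\Omega$.

\medskip\noindent(S3) \emph{Let $W\not\equiv0$ satisfy $W=O(z-q)$ for
every pole $q$. Then the following statements hold over a smaller
bidisc.}
\begin{itemize}
\item[(a)] \emph{If $W$ is a polynomial in $z$, $U$ and the
derivatives of $U$, with coefficients holomorphic on $\Omega$, then
for some $n\ge0$}
\begin{equation}\label{rat}
U=\sum_{j=1}^n(z-q_j)^{-2}+A(r,t)z^2+B(r,t)z+C(r,t).
\end{equation}
\item[(b)] \emph{If $W$ is holomorphic and of finite order, then
$\tau$ is of finite order.}
\end{itemize}

In both cases $W$ is holomorphic and divisible by $\tau$. Choose the
origin of $z$, coordinates $w=(r-r_0,t-t_0)$ and $0<d\le1$ so that
$W$ is defined and has no zeros for $|z|\le d$, $|w|\le2d$. (Vectors
are measured in the maximum norm.) For $R\ge2$ and $1\le\rho\le2$ put
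\[
K(\rho)=\{|z|\le\rho R,\ |w|\le\rho d\},\qquad
M(\rho)=1+\max_{K(\rho)}\log^+|\tau| .
\]
Take $\delta>0$ with $\rho+8\delta\le2$, and write
$K_j=K(\rho+j\delta)$ and $M=M(\rho+8\delta)$. The sign $\prec$
denotes an inequality up to a factor $(R/\delta)^c$, with $c$
independent of $R,\rho,\delta$. Integrals are taken with respect to
Lebesgue measure.

First, we estimate the derivatives of $F$. Choose finitely many
vectors $e\in\mathbb C^3$, $|e|\le d$, so that each partial derivative
that we need, of order $k\ge1$, is a linear combination of the
$\partial_e^k$. For $p\in K_7$ with $\tau(p)\neq0$, put
\[
Y(p)=M+\bigl|\log|\tau(p)|\bigr|,\qquad
Z(p)=\sum_e\ \sum_{|\zeta|<\delta,\ \tau(p+\zeta e)=0}|\zeta|^{-1},
\]
counting zeros with multiplicity. The differentiated Poisson--Jensen
formula in the disc $|\zeta|<\delta$ gives, for any derivative
$\partial^k$ of order $k$ that we need,
\begin{equation}\label{pj}
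|\partial^kF|\prec Z^k+Y .
\end{equation}

Let $\psi$ be $\tau$ or $W$, and let
$m_j(\psi)=1+\max_{K_j}\log^+|\psi|$. Then
\begin{equation}\label{zz}
\int_{K_j}\bigl|\log|\psi|\bigr|\prec m_j(\psi),\qquad
\int_{K_{j-2}}Z\prec m_j(\psi).
\end{equation}
The first bound is the submean inequality at the center, where
$\psi\neq0$. For the second, note that the zeros of $\tau$ are among
those of $\psi$. On lines of direction $e$ the latter are counted by
the positive measure
$\frac2\pi\partial_e\bar\partial_e\log|\psi|$. Since $|\zeta|^{-1}$ is
integrable, Fubini's theorem bounds $\int_{K_{j-2}}Z$ by a constant
times the masses of these measures on $K_{j-1}$. Integration against a
cutoff function bounds those masses, in the sense of $\prec$, by the
first integral in \eqref{zz}.

Second, we show that $\tau$ has few zeros. In case (a), \eqref{pj}
gives $|W|^{1/l}\prec Z+Y$ for some integer $l$. The left-hand side is
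plurisubharmonic, and $\int_{K_6}(Z+Y)\prec M$ by \eqref{zz} with
$\psi=\tau$. Hence
\begin{equation}\label{w}
\max_{K_5}|W|\prec M^l ,
\end{equation}
so that $m_5(W)\prec M^{1/4}$. In case (b) this last bound is
immediate. Now \eqref{zz} with $\psi=W$ gives
$\int_{K_3}Z\prec M^{1/4}$. By \eqref{int} and \eqref{pj} we have
$|U|^{1/2}\prec Z+Y^{1/4}$, and H\"older's inequality yields
\begin{equation}\label{uh}
\int_{K_3}|U|^{1/2}\prec M^{1/4}.
\end{equation}

Third, we recover $\tau$ from $U$. Fix $w$ with
$|w|\le(\rho+3\delta)d$. Let $I(w)$ be the integral of $|U|^{1/2}$
over the disc $|z|\le(\rho+3\delta)R$, and let $z_1,\dots,z_n$ be the
zeros of $\tau$ in this disc. Then $|z_j|\ge d$, and Jensen's formula
for $W$ gives $n\prec M^{1/4}$. Write
\[
\tau=\exp(-G(z))\prod_j(1-z/z_j),\qquad G''=U-\sum_j(z-z_j)^{-2}.
\]
Since $|G''|^{1/2}$ is subharmonic, $|G''|^{1/2}\prec I+n$ for
$|z|\le(\rho+2\delta)R$. Also $\operatorname{Re}G(0)=O(1)$ and
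$G'(0)=O(1+n)$. Thus $(\log^+|\tau|)^{1/2}\prec1+I+n$ on $K_2$. The
submean inequality and \eqref{uh} now give
\begin{equation}\label{it}
M(\rho)\prec1+M^{1/2}\int_{K_2}(\log^+|\tau|)^{1/2}
\prec M(\rho+8\delta)^{3/4}.
\end{equation}

Finally, we iterate \eqref{it} with $\rho=2-2^{-k-1}$ and
$\delta=2^{-k-5}$, $k=0,1,\dots$. Since $M(2)$ is finite,
\[
\log M(\tfrac32)\le c\sum_{k\ge0}(\tfrac34)^k\log(2^{k+5}R)=O(\log R).
\]
So $\tau$ is of finite order for $|w|\le d$, which proves (b). In case
(a), \eqref{w} with $\rho=1$, $\delta=\frac1{16}$ shows that $W$ is a
polynomial in $z$. Hence $\tau$ has finitely many zeros in $z$, and by
Hadamard's theorem $U$ is the sum of its principal parts and a
polynomial of some degree $k$. If $k\ge3$, the term of degree $2k-2$
in $(U^2)_{zz}$ cannot cancel in \eqref{kp}. This proves (a).

Consequently, a solution with finitely many poles $q_j$ has the form
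\eqref{rat}, as we see by taking $W=\prod(z-q_j)$.

\section{Arrangement of poles}\label{s4}

Let us now use the conditions (G) and (L).

\medskip\noindent(S4) \emph{If $U$ has several poles and satisfies
{\rm(G)} or {\rm(L)}, then the lines \eqref{q} are all parallel or
all pass through one point. Under {\rm(G)}, the second case requires
$\kappa\neq0$, and the point lies on $h=0$.}\medskip

Assume (G). The function $h$ of $\log r$ takes every nonzero value,
and every value if $\kappa=0$. By (S2), any two lines have the same
$a$ or, if $\kappa\neq0$, the same $b$. Hence all have the same $a$ or
all have the same $b$.

Assume (L). If $U$ is rational in $z$, it has the form \eqref{rat}.
The values of $u_2,u_3$ at two poles then express $A,B,C$ as
meromorphic functions of $\log r$ and $t$, so (G) holds. We may
therefore suppose that $U$ is not rational in $z$. By (S3b), applied
to the denominator of $U$, the function $\tau$ has finite order. There
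are then infinitely many poles for almost every $(r,t)$. Otherwise $U$
would be rational of bounded degree over a set of positive measure,
and hence identically.

Fix a generic point $(r_0,t)$. The poles are lines $q_j=a_jh+b_j$,
which by (S2) are disjoint over a fixed disc around $r_0$. Thus
\begin{equation}\label{lip}
|a_j-a_k|\le c\,|q_j(r_0)-q_k(r_0)| .
\end{equation}
We may take $\sigma>\frac12$ in (L). There are $O(R^{2+2\sigma})$
poles in $|z|<R$, so for $r$ near $r_0$ Hadamard's theorem gives
\[
U=P(z)+\sum_k\Lambda(z,q_k),\qquad
\Lambda(z,q)=(z-q)^{-2}-q^{-2}-2zq^{-3},
\]
where $P$ is a polynomial with coefficients depending on $r$. The
Laurent coefficients \eqref{u23} at $q_j$ therefore satisfy
\begin{align}
u_2^{(j)}&=P(q_j)-3q_j^{-2}+\sum_{k\neq j}\Lambda(q_j,q_k),\label{i2}\\
u_3^{(j)}&=P'(q_j)-2q_j^{-3}+\sum_{k\neq j}\Lambda_z(q_j,q_k).
\label{i3}
\end{align}

First, we show that $a_j/q_j$ has a limit at $r=r_0$. Take a pole
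$q_*$ with $R=|q_*|$ large. Group the poles with $R/3\le|q_j|\le2R$
into clusters by linking any two whose distance is less than
$R^{-\sigma}/(2N)$. By (L), a cluster has at most $N$ members, so its
diameter is less than $R^{-\sigma}$. Let $J$ index the members of the
clusters that meet the disc $|z-q_*|<R/2$. For $j\in J$, \eqref{i3}
reads
\begin{equation}\label{loc}
u_3^{(j)}=P'(q_j)-2\sum_{k\in J,\ k\neq j}(q_j-q_k)^{-3}+E_j .
\end{equation}
Every $E_j$ is bounded by a fixed power of $R$. If $|q_j-q_*|<R/4$,
summation over dyadic annuli gives $E_j=O(R^{2\sigma-1})$.

We average \eqref{loc} with the weights
$\chi_j=\exp(-d_jR^{-\sigma})$, where $d_j$ is the distance from
$q_*$ to the cluster of $q_j$. The weights are constant on clusters,
and for different clusters
\[
|\chi_j-\chi_k|\le cR^{-\sigma}(\chi_j+\chi_k)|q_j-q_k| .
\]
By (L), the sum of $|q_j-q_k|^{-2}$ over $k\in J$ outside the cluster
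of $q_j$ is $O(R^{2\sigma}\log R)$. Hence, by antisymmetry,
\[
2\sum_{j\neq k}\frac{\chi_j}{(q_j-q_k)^3}
=\sum_{j\neq k}\frac{\chi_j-\chi_k}{(q_j-q_k)^3}
=O(R^\sigma\log R)\sum_j\chi_j .
\]
In the other terms of \eqref{loc}, the poles with
$|q_j-q_*|>R^\sigma\log^2R$ contribute $o(1)$, because
$\sum\chi_j\ge1$. Using \eqref{lip} for the remaining poles, we obtain
\[
\tfrac1{12}a_*\Delta h=(1+o(1))P'(q_*)+o(R).
\]
Since $a_*=O(R)$, the degree of $P$ is at most two. Since $\nu\neq-1$,
we have $\Delta h\neq0$, and $a_j/q_j$ tends to a finite limit
$\lambda$. By \eqref{lip} the same argument applies near $r_0$, so
$P=Az^2+Bz+C$ there.

Second, we continue \eqref{i2} and \eqref{i3} in $r$. We have
\[
q_j(r)=q_j(r_0)\bigl(1+(\lambda+o(1))(h(r)-h(r_0))\bigr),
\qquad j\to\infty .
\]
Put $h_\infty=h(r_0)-1/\lambda$, with $h_\infty=\infty$ if
$\lambda=0$. The series in \eqref{i2} and \eqref{i3} are meromorphic
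in the connected part of the plane of $\log r$ given by
$h\neq h_\infty$. The identities for two poles continue $A,B,C$ to
this domain, and all the identities persist there.

Suppose that some lines cross over a point of this domain. Only
finitely many pass through any one value of $z$. When \eqref{i3} is
summed over such a group, the singular terms cancel. (We move the
origin of $z$ off the lines if necessary.) Doing so for two different
values of $z$ shows that $A$ and $B$ are holomorphic at the point. For
a group of crossing lines, the most singular terms of \eqref{i3} and
\eqref{i2} then give
\[
\sum_{k\neq j}(a_j-a_k)^{-3}=0,\qquad
\sum_{k\neq j}(a_j-a_k)^{-2}=c,
\]
where the sums run over the group and $c$ does not depend on $j$. The
function $V=\sum(s-a_j)^{-2}-c$ thus has no constant or linear
Laurent terms at its poles. Hence $V''-6V^2$ has no poles and is
constant, contrary to (S1).

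Consequently, any two lines meet at one of the three values
$h=0,h_\infty,\infty$. By Ramsey's theorem, infinitely many of them
meet pairwise at the same value, and so belong to one pencil. A line
outside this pencil would meet them at infinitely many values of $h$.
So all the lines belong to one pencil, for almost every $t$ and hence
identically. This proves (S4).

\section{Single-valued solutions}\label{s5}

Let us prove the main result. Below, $a(t)$ and $b(t)$ are arbitrary
functions and $\xi=z-b(t)$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\nu\neq0$. Every
solution of \eqref{kp} satisfying {\rm(G)} or {\rm(L)} is given, over
a smaller bidisc, by one of the following formulas. Conversely, each
formula gives a solution.}
\begin{itemize}
\item[(i)] $U=v(z,t)$, where $(v_t+v_{zzz}-12vv_z)_z=0$.
\item[(ii)] $U=Az^2+Bz+C$, where $\Delta A=72A^2$,
$\Delta B=72AB-2A_t$ and $\Delta C=24AC+12B^2-B_t$.
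\item[(iii)] $U=\xi^{-2}-\frac1{12}b'+A(r)\xi^2$, where
$\Delta A=72A^2$.
\item[(iv)] $\nu=-1$ and $U=v(z-ar^2,t)+\frac1{12}(4a^2-a')r^2$, with
$v$ as in (i).
\item[(v)] $\nu=\frac53$ and
\[
U=r^{-4/3}V(\xi r^{-2/3}-a)+\frac{\xi^2}{27r^2}
-\frac{a'r^{2/3}+b'}{12},
\]
where $V(s)$ satisfies $V''=6V^2+k_1s+k_0$ with constant $k_0,k_1$.
\item[(vi)] $\nu=2$ and $U=r^{-1}\Psi(\xi r^{-1/2})-\frac1{12}b'$,
where
\begin{equation}\label{psi}
\Psi''''-6(\Psi^2)''+\tfrac14(s^2\Psi''+3s\Psi')=0 .
\end{equation}
\item[(vii)] $U=\phi^{-2}+u_2+u_3\phi+A\phi^2$ with $\phi=z-q$ and
$u_2,u_3$ from \eqref{u23}. Here either $\nu=3$, $q=a\log r+b$, $A=0$,
or $\nu=7$, $q=ar^{-2}+b$, $A=-1/(9r^2)$.
\end{itemize}

By (S3) and (S4), there are three cases to consider. The
substitutions made below also verify the converse.

\emph{First, let $U$ have at most one pole.} Then it has the form
\eqref{rat}, and $n=0$ gives (ii). If $n=1$, we have
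$U=\phi^{-2}+u_2+u_3\phi+A\phi^2$. The only relations \eqref{rr} left
to satisfy are those with indices $8$ and $7$:
\[
\Delta A=72A^2,\qquad 2TA+\Delta u_3=96u_3A .
\]
For $a=0$ they give (iii). Otherwise write
$q_r=\tilde a(t)r^{\kappa-1}$ and $A=H/r^2$, and let
$D=r\partial_r$. The relations become
\begin{gather}
(D-2)(D-2\kappa)H=72H^2,\label{h1}\\
H_t=\tilde a\,r^{\kappa-2}X,\qquad
X=2DH+4(1-\kappa)H-\tfrac1{24}\kappa(2-\kappa)^2 .\label{h2}
\end{gather}
Differentiating \eqref{h1} in $t$ gives
$(D+\kappa-4)(D-\kappa-2)X=144HX$. After \eqref{h1} is used to
eliminate the higher derivatives, this reads
\[
2(2-\kappa)(4-\kappa)DH=-288\nu H^2+c_1H+c_0 ,
\]
where $c_0,c_1$ depend only on $\kappa$. If $\kappa=2$ or $4$, it is a
quadratic equation for $H$. Otherwise it turns \eqref{h1} into a cubic
equation for $H$. The leading coefficient is nonzero in both cases,
so $H$ is constant. Then $H=0$ or $H=\kappa/18$, and $X=0$. For $H=0$
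we find $\kappa=0$ or $2$. For $H=\kappa/18\neq0$ we find
$3\kappa^2+4\kappa-4=0$, that is, $\kappa=\frac23$ or $-2$. The values
$0$ and $-2$ give (vii). The values $2$ and $\frac23$ give the
one-pole members of (iv) and (v).

\emph{Second, let $U$ have several poles, all with the same $a$.} Put
$L=\partial_r+ah_r\partial_z$. At every pole,
\[
LU=\partial_ru_2+\phi\,\partial_ru_3+O(\phi^2),
\]
and $\partial_ru_2$, $\partial_ru_3$ are the same for all poles. Thus
$W_1=(LU)_z-\partial_ru_3$ and $W_2=LU-\partial_ru_2$ vanish at the
poles. If $U$ is not of the form \eqref{rat}, both vanish identically
by (S3a). If it is, then $W_1$ has degree at most one in $z$ and two
zeros, so $W_1=0$. The same reasoning then gives $W_2=0$. Therefore
$\partial_ru_3=0$, which means that $a=0$ or $\kappa=2$. Integrating
$W_2=0$ and substituting into \eqref{kp}, we obtain (i) or (iv).

\emph{Third, let $U$ have several poles passing through one point.}
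We write them as $q_j=b(t)+a_j(t)\eta$ with $\eta=h-h_0(t)$, and put
\[
A=\frac{\Delta h}{24\eta},\qquad
L=\frac{\eta}{h_r}\partial_r+\xi\partial_z+2 .
\]
At each pole $L$ annihilates $\phi^{-2}$ and preserves the degree in
$\phi$ of every Laurent term. By \eqref{u23}, $U-A\xi^2$ has no linear
Laurent term. So $W=(L(U-A\xi^2))_z$ vanishes at the poles, and $W=0$
by the argument used for $W_1$. Integration gives
\begin{equation}\label{ss}
U=\eta^{-2}\Phi(s,t)+A\xi^2+C(r,t)-\tfrac1{12}b',\qquad s=\xi/\eta .
\end{equation}
Let $\gamma_j(t)$ be the constant Laurent term of $\Phi$ at $s=a_j$.
The formula for $u_2$ becomes
\begin{equation}\label{c}
12C=-12\gamma_j\eta^{-2}+a_j^2\bigl(h_r^2-\tfrac12\eta\Delta h\bigr)
-a_j'\eta+a_jh_0' .
\end{equation}

We claim that $\kappa\neq0$ and $h_0=0$. Under (G) this is part of
(S4). If (G) fails, then $\kappa\neq2$ and there are infinitely many
poles, as shown in Section~\ref{s4}. Subtracting two equations
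\eqref{c} with different $a_j^2$, we see that $2h_r^2-\eta\Delta h$ is
a linear combination of $\eta^{-2}$, $\eta$ and $1$ at fixed $t$. If
the claim were false, $\eta$ would vanish at some value of $\log r$,
so $\eta^{-2}$ would be absent. But $2h_r^2-\eta\Delta h$ equals
\[
\kappa(3\kappa-2)r^{2\kappa-2}+\kappa(2-\kappa)h_0r^{\kappa-2}
\qquad\text{or}\qquad 2(1+h_0-\log r)r^{-2}
\]
for $\kappa\neq0$ and $\kappa=0$, respectively, and would not be a
combination of $h$ and $1$. The claim follows.

Thus $\eta=r^\kappa$. Put $a=a_1$ and
\[
\alpha=\tfrac1{24}\kappa(2-\kappa),\qquad
\beta=\tfrac12\kappa(3\kappa-2).
\]
By moving a function of $t$ from $\Phi$ into $C$, we make
$\gamma_1=0$. Then $A=\alpha r^{-2}$ and
$12C=\beta a^2r^{2\kappa-2}-a'r^\kappa$, and substitution of
\eqref{ss} into \eqref{kp} yields
\begin{multline}\label{sp}
r^{-6\kappa}\bigl(\Phi_{ssss}-6(\Phi^2)_{ss}\bigr)
+r^{-3\kappa}(\Phi_t+a'\Phi_s)_s\\
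+\beta r^{-2\kappa-2}\bigl((s^2-a^2)\Phi_{ss}+6s\Phi_s+6\Phi\bigr)
+2\alpha\beta r^{2\kappa-4}(s^2-a^2)=0 .
\end{multline}
It remains to separate the powers of $r$.

Let $\kappa\neq\frac12$. The first term of \eqref{sp} then vanishes by
itself. For a fixed generic $t_0$, the function $\Phi(z,t_0)$ is thus
a solution of \eqref{kp} with several poles. By (S3) and (S1) it has
infinitely many. If $\kappa\neq\frac23,2$, the third term also
vanishes by itself. This confines the poles to $s=\pm a$, a
contradiction.

If $\kappa=2$, the second and third terms give
$a_j'-a'=4(a_j^2-a^2)$. So the functions $e_j=1/(a_j-a)$, $j>1$, all
satisfy $e_j'=-4-8ae_j$. Since $e_j(t_0)\to0$ as $j\to\infty$, they
have a nonzero limit for $t\neq t_0$ near $t_0$. The poles then
accumulate at a finite point, which is impossible.

If $\kappa=\frac23$, then $\beta=0$. The second term and $\gamma_1=0$
give $\Phi=V(s-a(t))$, and we obtain (v).

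Finally, let $\kappa=\frac12$. The second term again vanishes by
itself, so $\Phi=V(s-a(t))$, and $a_2-a$ and $\gamma_2$ are constant.
The coefficient of $(s-a_2)^{-4}$ in the other terms gives
$12\gamma_2=\beta(a_2^2-a^2)$, where $\beta=-\frac18$. Hence $a$ is
constant, and we obtain (vi). The theorem is proved.

\medskip

The substitution $\Psi=V+s^2/32$ brings \eqref{psi} to the form
\[
V''''-6(V^2)''+\beta(s^2V''+6sV'+6V)-\tfrac12\beta^2s^2=0
\]
with $\beta=-\frac18$. The same equation with $\beta=\frac38$ arises
from the Boussinesq equation $U_{zzzz}-6(U^2)_{zz}+U_{rr}=0$ by
setting $U=r^{-1}(V-s^2/96)$, $s=zr^{-1/2}$. All nonzero values of
$\beta$ are equivalent by scaling. Thus \eqref{psi} is the scaling
reduction of the Boussinesq equation, which is solved by the fourth
Painlev\'e transcendents \cite{CK}. An elementary member of (vi) is
\begin{equation}\label{ex}
U=\frac{2(z^2+2ir)}{(z^2-2ir)^2}+\frac{i}{6r},\qquad\nu=2 .
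\end{equation}
Together with the one-pole solutions found above, it shows that poles
with $a\neq0$ do occur for each of $\nu=-1,\frac53,2,3,7$.

For the equation of Xue, only (i)--(iii) remain, so $f=0$ at every
pole. Under (G) we can also find $A$. Equation \eqref{h1} with
$\kappa=1$ is transformed by
$12H=\frac1{75}+\frac{16}{25}\zeta^2Q(\zeta)$, $\zeta=r^{4/5}$, into
\[
Q''=6Q^2-\tfrac{49}{384}\zeta^{-4}.
\]
A solution of $Q''=6Q^2+p(\zeta)$ can have a pole only where $p''=0$
\cite[Ch.~14]{I}. Hence $H$ is an entire function of $\log r$. By
\eqref{h1} and Cauchy's estimates, its maximum modulus satisfies
$m(R)^2\le c\delta^{-2}m(R+\delta)$ for $0<\delta\le1$. Iteration with
$\delta=2^{-k}$ shows that $H$ is bounded, so $A=0$ or $A=1/(18r^2)$.

Consequently, for $\nu=1$, the only solutions satisfying (G) that have
a movable pole and lie outside the KdV reduction are
\begin{equation}\label{new}
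u=\frac1{\phi^2}+\frac{g'(t)}{12}+\frac{\phi^2}{18y^2t^2},\qquad
\phi=x-\tfrac14y^2t+g(t).
\end{equation}

\section{Conclusion}\label{s6}

The expectation of Karasu-Kalkanli and Sakovich that the KdV reduction
misses some single-valued solutions of the SKP equation is correct,
but under (G) it misses only \eqref{new} and polynomials of degree at
most two in $x$. Their question about $f\neq0$ has a negative answer
in both classes (G) and (L), although the Laurent expansions with
$f\neq0$ contain three arbitrary functions of two variables. This
answer depends on the dimension. With three transverse dimensions in
place of two, solutions of the desired kind exist, such as
\eqref{ex}, and the theorem gives all of them in the two classes.

Our proof does not cover solutions that are multivalued in $x$. It
also leaves open whether the growth and density restrictions in (L)
can be dropped, that is, whether meromorphy in $x$ alone forces a
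solution to be in the list.

\begin{thebibliography}{99}\small

\bibitem{X} J.-K.~Xue, Phys.\ Lett.\ A 314:479--483 (2003).

\bibitem{KS} A.~Karasu-Kalkanli and S.~Yu.~Sakovich, J.\ Phys.\ Soc.\
Japan 74:505--507 (2005); arXiv:nlin/0404037.

\bibitem{LL} Y.-Z.~Li, J.-G.~Liu, G.-M.~Wei and Y.-T.~Gao, Commun.\
Theor.\ Phys.\ 47:155--160 (2007).

\bibitem{LZ} X.-Z.~Li, J.-L.~Zhang and M.-L.~Wang, Solitary wave
solutions of KP equation, cylindrical KP equation and spherical KP
equation, arXiv:1701.05969.

\bibitem{J} R.~S.~Johnson, J.\ Fluid Mech.\ 97:701--719 (1980).

\bibitem{KK} K.~R.~Khusnutdinova, C.~Klein, V.~B.~Matveev and
A.~O.~Smirnov, On the integrable elliptic cylindrical
Kadomtsev--Petviashvili equation, arXiv:1208.1475.

\bibitem{E} A.~Eremenko, J.\ Math.\ Phys.\ Anal.\ Geom.\ 2:278--286
(2006).

\bibitem{AMM} H.~Airault, H.~P.~McKean and J.~Moser, Comm.\ Pure
Appl.\ Math.\ 30:95--148 (1977).

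\bibitem{K} I.~M.~Krichever, Funct.\ Anal.\ Appl.\ 12:59--61 (1978).

\bibitem{JPS} N.~Joshi, J.~A.~Petersen and L.~M.~Schubert,
Nonexistence results for the Korteweg--de~Vries and
Kadomtsev--Petviashvili equations, arXiv:solv-int/9905010.

\bibitem{WTC} J.~Weiss, M.~Tabor and G.~Carnevale, J.\ Math.\ Phys.\
24:522--526 (1983).

\bibitem{CK} P.~A.~Clarkson and M.~D.~Kruskal, J.\ Math.\ Phys.\
30:2201--2213 (1989).

\bibitem{I} E.~L.~Ince, \emph{Ordinary Differential Equations}, Dover,
New York, 1956.

\end{thebibliography}

\end{document}
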